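# Hill's conjecture on Eilenberg–Mac Lane slices, from the faces of a simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ullman proved Hill's conjecture that, for a Mackey functor $M$ over a finite group $G$, the regular slice tower of $\Sigma HM$ is given by filtering $M$ by kernels of restriction maps. We give a one-page proof from the definitions. It rests on one observation: the simplex with vertex set $G$ is equivariantly contractible, and after one suspension the orbits of its open faces are regular slice cells. The proof uses no induction on the group, isotropy separation, geometric fixed points or duality.

## 1. The theorem and its known proofs

Let $G$ be a finite group. We work with genuine $G$-spectra and write $\rho_K$ for the real regular representation of a subgroup $K$. A *regular slice cell of dimension $d$* is a spectrum

$$G_+\wedge_K S^{m\rho_K},\qquad K\subseteq G,\quad m\in\mathbb Z,\quad m|K|=d.$$

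A class of spectra is *localizing* if it is closed under equivalences, homotopy colimits and extensions. It need not be closed under desuspension. Let $\tau_k$ be the localizing class generated by the regular slice cells of dimension at least $k$, and write $X\ge k$ for $X\in\tau_k$.

The *slice cover* $P_kX\to X$ is characterized by two properties:

* $P_kX\ge k$;
* $[Y,P_kX]\to[Y,X]$ is bijective for every $Y\ge k$.

Its cofibre $P^{k-1}X$ receives no nonzero maps from $\tau_k$. The *$k$-slice* $P^k_kX$ is the cofibre of $P_{k+1}X\to P_kX$.

For a Mackey functor $M$, Hill's filtration, in Ullman's indexing, is

$$F^kM(G/K)=\{x\in M(G/K): \operatorname{res}^K_Jx=0\text{ for all }J\subseteq K\text{ with }|J|<k\}.$$

This is a sub-Mackey functor, by the double coset formula.

**Theorem** (conjectured by Hill [H], proved by Ullman [U1, Theorem 5.3]). *For every finite group $G$, Mackey functor $M$ and integer $k$, the inclusion $F^kM\subseteq M$ induces an equivalence*

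$$\Sigma H(F^kM)\simeq P_k(\Sigma HM).$$

*These equivalences are compatible as $k$ varies. Hence $P^{k-1}\Sigma HM\simeq\Sigma H(M/F^kM)$ and $P^k_k\Sigma HM\simeq\Sigma H(F^kM/F^{k+1}M)$.*

### Previous proofs

Hill proved the case of cyclic $p$-groups [H]. In general, the difficulty is to show that $\Sigma H(F^kM)\ge k$.

Ullman [U1] proves this by induction on $|G|$. He uses the compatibility of slice towers with restriction, and an analysis of spectra concentrated over a normal subgroup by means of geometric fixed points. He then computes $[G_+\wedge_KS^{\rho_K},\Sigma HM]$ to identify the cover.

The shortest later route I know is to quote the following criterion, valid for $n\ge0$:

$$X\ge n\iff \pi_j^KX=0\ \text{ whenever }\ j|K|<n.\tag{C}$$

This criterion contains the difficult step as a special case, so its proof must be counted as part of that route.

* Ullman [U2, Theorem I.8.10] proves (C) using an equivariant Brown–Comenetz duality.
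* Hill and Yarnall [HY, §2] prove (C) and its analogue for geometric fixed points. They use induction on $|G|$, the isotropy separation sequence, and Hill's determination of the slices of geometric spectra [H, Theorem 6.14].
* Wilson [W] reproves the geometric version within a general gluing formalism. The recent extension to transfer systems by Blumberg, Hill and Lawson follows the Hill–Yarnall outline; see [A, Question 5].

### What is new

The new contribution is the proof. Lemma 1 gives an explicit finite decomposition of $S^1$ into regular slice cells, indexed by the orbits of nonempty subsets of $G$. Smashing with $H(F^kM)$ kills every cell of dimension less than $k$, and this settles the difficult step. The universal property of the cover then follows from ordinary Postnikov theory, with no calculation of the cohomology of a representation sphere. No theorem about the slice filtration is quoted in the proof.

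The simplex itself is familiar. Hill, Hopkins and Ravenel use the barycentric subdivision of its boundary to compute Bredon cohomology [HHR, §3]. The point here is to leave the faces unsubdivided, and I have not seen them used in this way. Lemma 2 and the connectivity estimate in Step 2 are standard [HHR, §4], [H, §2]; their short proofs are included.

Sections 2 and 3 contain the whole proof. Section 4 gives further applications of Lemma 1.

## 2. Background

We use two pieces of general equivariant stable homotopy theory; see [LMS] and [HHR, §§2–3].

**Change of groups.** Restriction $i_K^*$ and induction $G_+\wedge_K(-)$ preserve homotopy colimits, and

$$(G_+\wedge_KZ)\wedge X\simeq G_+\wedge_K(Z\wedge i_K^*X).$$

For $L\subseteq K$ we have $i_L^*\rho_K\cong[K:L]\rho_L$. By the double coset formula, a regular slice cell of dimension $d$ therefore restricts to a wedge of regular slice cells of dimension $d$.

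**Postnikov theory.** A $G$-spectrum is *$c$-connective* if its homotopy Mackey functors vanish in degrees below $c$. These spectra form the localizing class generated by the spectra $G/K_+\wedge S^c$. In particular, restriction and induction preserve connectivity, and suspension spectra are $0$-connective. If $Y$ is $1$-connective, there is a natural isomorphism

$$[Y,\Sigma HM]\cong\operatorname{Hom}(\underline\pi_1Y,M).\tag{1}$$

## 3. The proof

**Lemma 1.** *Up to $G$-homotopy equivalence, $S^1$ has a finite filtration whose $d$-th quotient, for $1\le d\le|G|$, is a wedge of regular slice cells of dimension $d$.*

*Proof.* Let $\Delta$ be the simplex with vertex set $G$, on which $G$ acts by left translation. It contracts equivariantly to its barycentre, so $\Sigma(\Delta_+)\simeq S^1$. Filter $\Delta$ by the unions $\Delta_d$ of the faces with at most $d$ vertices, starting from $\Delta_0=\varnothing$. The inclusions are $G$-cofibrations.

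For a nonempty subset $T\subseteq G$, let $\Delta_T^\circ=\{(x_t)_{t\in T}:x_t>0,\ \sum x_t=1\}$ be the corresponding open face. The maps

$$\mathbb R\times\Delta^\circ_T\longrightarrow\mathbb R^T,\qquad(s,x)\longmapsto(s+\log x_t)_{t\in T}$$

are homeomorphisms and commute with translation by $G$. Taking one-point compactifications gives

$$\Sigma\big((\Delta_d)_+/(\Delta_{d-1})_+\big)\cong\bigvee_{|T|=d}S^{\mathbb R^T}.$$

The orbit of $T$ contributes $G_+\wedge_KS^{\mathbb R^T}$, where $K=\{g:gT=T\}$. Since $K$ acts freely on $T$, we have $\mathbb R^T\cong m\rho_K$ with $m|K|=d$. ∎

**Lemma 2.** *If $Z$ is a $0$-connective $K$-spectrum, then $G_+\wedge_K(S^{m\rho_K}\wedge Z)\ge m|K|$.*

*Proof.* The $K$-spectra $Z$ satisfying the conclusion form a localizing class. For a generator $Z=K/L_+$, the spectrum in question is $G_+\wedge_LS^{m[K:L]\rho_L}$, a regular slice cell of dimension $m|K|$. ∎

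**Proof of the Theorem.** For $k\le1$ we have $F^kM=M$, and the assertion is just $\Sigma HM\ge k$. These cases follow from $k=1$, so assume $k\ge1$.

Call a subgroup *small* if its order is less than $k$, and put $M'=F^kM$. Subgroups of small groups are small, and $M'$ vanishes at small subgroups. Hence $i_K^*HM'\simeq *$ when $K$ is small.

*Step 1: $\Sigma HM'\ge k$.* Smash the filtration of Lemma 1 with $HM'$. This gives a finite filtration of $\Sigma HM'$ whose quotients are wedges of spectra

$$G_+\wedge_K\big(S^{m\rho_K}\wedge i_K^*HM'\big),\qquad m\ge1.$$

If $K$ is small, this spectrum is contractible. Otherwise $m|K|\ge k$, and it lies in $\tau_k$ by Lemma 2. Since $\tau_k$ is closed under wedges and extensions, $\Sigma HM'\ge k$.

*Step 2: the universal property.* We claim that every $Y\ge k$ is $1$-connective and has $2$-connective restriction to each small subgroup.

These conditions define a localizing class, so we may take $Y$ to be a regular slice cell of dimension $d\ge k$. Its restriction to any subgroup $J$ is a wedge of cells $J_+\wedge_LS^{l\rho_L}$ with $l|L|=d$. Here $l\ge1$ always, and $l\ge2$ if $J$ is small. Each such cell is $l$-connective, because $l\rho_L$ has $l$ trivial summands. This proves the claim.

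Thus, for $Y\ge k$, the Mackey functor $\underline\pi_1Y$ vanishes at small subgroups. Any morphism $\underline\pi_1Y\to M$ commutes with restrictions, so it lands in $M'$. By (1),

$$[Y,\Sigma HM']\cong\operatorname{Hom}(\underline\pi_1Y,M')\xrightarrow{\ \cong\ }\operatorname{Hom}(\underline\pi_1Y,M)\cong[Y,\Sigma HM].$$

Steps 1 and 2 are the two defining properties of the slice cover. By the second property there is only one map $P_{k+1}\Sigma HM\to P_k\Sigma HM$ over $\Sigma HM$, so it is the map induced by $F^{k+1}M\subseteq F^kM$. Taking cofibres gives the remaining formulas. ∎

## 4. Further applications of the simplex

Nothing in this section is needed for the Theorem. We show that Lemma 1 also gives criterion (C), and those principal results of [U1] that were proved there by induction on $|G|$ or by localization at a family.

### The original slice filtration

Let $\tau'_n$ be the slice filtration of [HHR]. It is generated by the spectra $G_+\wedge_KS^{m\rho_K-\varepsilon}$ with $\varepsilon\in\{0,1\}$ and $m|K|-\varepsilon\ge n$.

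**Proposition 3** ([U1, Proposition 3.1]). *For every integer $n$, $\Sigma\tau'_n=\tau_{n+1}$.*

*Proof.* The class $\Sigma\tau'_n$ is generated by the generators of $\tau_{n+1}$ together with the spectra $\Sigma C$, for $C$ a regular slice cell of dimension at least $n$. By Lemma 1, $\Sigma C$ has a finite filtration whose quotients are wedges of spectra $C\wedge C'$, with $C'$ a regular slice cell of positive dimension. By change of groups, $C\wedge C'$ is a wedge of regular slice cells of dimension $\dim C+\dim C'\ge n+1$. So $\Sigma C\in\tau_{n+1}$. ∎

Consequently the $\tau'_k$-cover of $HM$ is $H(F^{k+1}M)$. This is the conjecture in Hill's original setting.

### The connectivity criterion

**Proposition 4** ([U2], [HY]). *Criterion* (C) *holds for all $n\ge0$.*

*Proof.* Put $c_K=\lceil n/|K|\rceil$. Since $c_L\ge c_K$ for $L\subseteq K$, the right side of (C) says that $i_K^*X$ is $c_K$-connective for every $K$.

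This condition defines a localizing class. It holds for a regular slice cell of dimension $d\ge n$, whose restriction to $K$ is a wedge of cells $K_+\wedge_LS^{l\rho_L}$ with $l=d/|L|\ge n/|K|$. So it holds for every $X\ge n$.

Conversely, suppose $X$ satisfies the condition. Give $S^n\simeq(\Sigma\Delta_+)^{\wedge n}$ the product filtration from Lemma 1. Its cells are indexed by orbits of tuples $(T_1,\dots,T_n)$ of nonempty subsets of $G$. The stabilizer $K$ of a tuple acts freely on each $T_i$, so the corresponding cell is $G_+\wedge_KS^{m\rho_K}$ with $m\ge n\ge c_K$.

Hence $X\simeq S^n\wedge\Sigma^{-n}X$ has a finite filtration whose quotients are wedges of spectra

$$G_+\wedge_K(S^{c_K\rho_K}\wedge Z),\qquad Z=S^{(m-c_K)\rho_K}\wedge\Sigma^{-n}i_K^*X.$$

The connectivity of $Z$ is at least $(m-c_K)-n+c_K=m-n\ge0$. Since $c_K|K|\ge n$, Lemma 2 puts every quotient in $\tau_n$. So $X\ge n$. ∎

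### Hill's conjecture on pullbacks

Let $N$ be a normal subgroup of $G$. We recall the following standard facts from [LMS, II.9]; see also [H, §4.1].

The geometric fixed point functor $\Phi^N$, from $G$-spectra to $G/N$-spectra, preserves homotopy colimits and sends $\Sigma^\infty A$ to $\Sigma^\infty A^N$. Its right adjoint is the pullback $\phi_N^*$. The group $\pi_j^K\phi_N^*Y$ is $\pi_j^{K/N}Y$ if $N\subseteq K$, and is zero otherwise. Finally,

$$S^{\rho_G}\wedge\phi_N^*Y\simeq\phi_N^*(S^{\rho_{G/N}}\wedge Y).\tag{2}$$

**Corollary 5** ([U1, Theorem 4.4 and Corollary 4.5]). *Let $Y$ be a $G/N$-spectrum, let $n\in\mathbb Z$, and put $q=\lceil n/|N|\rceil$. Then $\phi_N^*Y\ge n$ if and only if $Y\ge q$. Moreover, $P_n\phi_N^*Y\simeq\phi_N^*P_qY$.*

*Proof.* Smashing with $S^{\rho_G}$ is an equivalence that carries the generators of $\tau_n$ onto those of $\tau_{n+|G|}$, and similarly for $G/N$. By (2), we may therefore assume $n\ge0$.

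For $K\supseteq N$, the inequalities $j|K|<n$ and $j|K/N|<q$ are equivalent. So (C) gives the first assertion. In particular, $\phi_N^*P_qY\ge n$.

For $m\ge0$, the $N$-fixed points of the space $G_+\wedge_KS^{m\rho_K}$ are $(G/N)_+\wedge_{K/N}S^{m\rho_{K/N}}$ if $N\subseteq K$, and a point otherwise. Hence $W\ge n$ implies $\Phi^NW\ge q$. For such $W$,

$$[W,\phi_N^*P_qY]\cong[\Phi^NW,P_qY]\cong[\Phi^NW,Y]\cong[W,\phi_N^*Y].$$

This is the universal property of $P_n\phi_N^*Y$. ∎

### Coconnectivity of the slice tower

**Corollary 6** ([U1, Theorem 6.5]). *Let $r\ge-1$. If $\underline\pi_jX=0$ for all $j>r$, then the same holds for $P_kX$, $P^kX$ and $P_k^kX$, for every $k$.*

*Proof.* It suffices to treat $Q=P^{k-1}X$ for every $k$, since $P_kX$ and $P^k_kX$ are the fibres of $X\to P^{k-1}X$ and $P^kX\to P^{k-1}X$. Let $Q'\to Q$ be the $(r+1)$-connective Postnikov cover. We show that $Q'\ge k$.

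If $k\le0$, this holds because $Q'$ is $0$-connective. Suppose $k>0$. For $j>r$ and $j|K|<k$, consider the exact sequence

$$\pi_j^KX\longrightarrow\pi_j^KQ\longrightarrow\pi_{j-1}^KP_kX.$$

The left group vanishes by hypothesis, and the right group vanishes by (C). Thus $\pi_j^KQ'=0$ whenever $j|K|<k$, and (C) gives $Q'\ge k$.

It follows that $Q'\to Q$ is null. This map is an isomorphism on homotopy Mackey functors in degrees above $r$, so they vanish. ∎
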